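# Stable rank two reflexive sheaves on ℙ³ with c₂ = 4: the remaining moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible components of the moduli schemes of stable rank two reflexive sheaves on $\mathbb P^3$ with $c_2=4$ and $c_3=2,4,6$. Five of these six schemes are irreducible, and the sixth is connected with exactly two components. All are reduced local complete intersections, and every component is rational. This completes the list of components for $c_2=4$.

## 1. Introduction

We work over $\mathbb C$. For $c_1\in\{0,-1\}$, let $\mathcal R(c_1,c_2,c_3)$ be the moduli scheme of stable rank two reflexive sheaves on $\mathbb P^3$ with these Chern classes. When $c_2=4$, the class $c_3$ is even and the expected dimension is
$$\delta=29+2c_1 .$$

**Previous results.** Chang [C1] described the moduli spaces for $c_2\le3$. For $c_2=4$:

* The case $c_3=0$ is due to Barth [B], Chang [C2] and Bănică–Manolache [BM].
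* The largest values of $c_3$ were treated by Hartshorne [H], Chang [C3] and Miró-Roig [MR]. See [AJO] for recent work on torsion-free sheaves in that range.
* Jardim and Muniz [JM, Theorems 1 and 2] found all components for $c_3=8,10,12$. They left open whether $\mathcal R(0,4,8)$ is reduced.
* For $c_3=2,4,6$, they showed by computer calculation that there is *at least one* generically reduced component of dimension $\delta$.

To my knowledge, the last statement is the best available for $c_3=2,4,6$. We replace it by a full classification.

**Theorem.** *Let $c_1\in\{0,-1\}$ and $c_3\in\{2,4,6\}$.*

1. *$\mathcal R(c_1,4,c_3)$ is a reduced local complete intersection of pure dimension $\delta$.*
2. *It is irreducible unless $(c_1,c_3)=(-1,2)$.*
3. *$\mathcal R(-1,4,2)$ has exactly two irreducible components, and their intersection has dimension $26$. The general member of one has $H^0(F(1))=0$. For the general member of the other, $F(1)$ has a section vanishing on a double conic.*
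4. *All seven components are rational.*

**Corollary.** *$\mathcal R(0,4,8)$ is reduced. More generally, a nonempty $\mathcal R(c_1,4,c_3)$ with $c_3>0$ is integral unless $(c_1,c_3)$ is $(-1,2)$ or $(0,12)$. In those two cases it has exactly two components.*

The double conic sheaves appear as an example in [JM, §10], without being identified as a separate component. The two families in $\mathcal R(-1,4,4)$ assigned there to different components lie, by (2), on the same one.

Call $F$ **tame** if $H^0(F(1))=0$ and, for every plane $H$,

* the restriction $F_H$ is $\mu$-semistable, when $c_1=0$;
* $H^0(F_H)=0$, when $c_1=-1$.

Sections 3 and 4 show that non-tame sheaves depend on fewer than $\delta$ parameters, apart from the double conic family. Section 5 shows that the tame locus is irreducible. Section 6 treats the double conics and Section 7 proves rationality. No computer calculation is used.

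## 2. Preliminaries

Put $V=H^0(\mathcal O(1))$ and $\mathcal R=\mathcal R(c_1,4,2z)$, where $z\in\{1,2,3\}$. In parameter counts we stratify so that the relevant Hom and Ext spaces have constant dimension. We use the following known facts.

**(F1) Deformations** ([H, §3], [HL, §§2.A, 4.5]). The completed local ring of $\mathcal R(c_1,4,c_3)$ at $F$ is a quotient of a power series ring in $\operatorname{ext}^1(F,F)$ variables by at most $\operatorname{ext}^2(F,F)$ equations. Moreover $\operatorname{ext}^1-\operatorname{ext}^2=\delta$. Thus every component has dimension at least $\delta$.

**(F2) Spectra** ([H, §7], [JM, Tables 1, 2]). The possible spectra $\{k_i\}$ of $F\in\mathcal R$ are:

| $z$ | $c_1=0$ | $c_1=-1$ |
|---|---|---|
| 1 | $\{-1,0,0,0\}$, $\{-1,-1,0,1\}$ | $\{-1,-1,-1,0\}$, $\{-2,-1,0,0\}$ |
| 2 | $\{-1,-1,0,0\}$, $\{-2,-1,0,1\}$ | $\{-1,-1,-1,-1\}$, $\{-2,-1,-1,0\}$ |
| 3 | $\{-1,-1,-1,0\}$, $\{-2,-1,0,0\}$ | $\{-2,-1,-1,-1\}$, $\{-2,-2,-1,0\}$ |

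Here $h^1(F(j))=\sum h^0(\mathcal O_{\mathbb P^1}(k_i+j+1))$ for $j\le-1$, and $h^2(F(j))=\sum h^1(\mathcal O_{\mathbb P^1}(k_i+j+1))$ for $j\ge-3-c_1$. In particular $H^2(F(j))=0$ for $j\ge0$. By stability, $H^0(F)=0$ and $H^3(F(j))=0$ for $j\ge-3$.

**(F3) Reduction** ([H, §9]). Let $F$ be stable, with any $c_2$. A plane $H$ is *unstable of order* $r\ge1$ if $r$ is maximal with $\operatorname{Hom}(F,\mathcal O_H(-r))\neq0$. There is then an exact sequence
$$0\to I_{W/H}(r+c_1)\to F_H\to I_{Z/H}(-r)\to0$$
with $Z$ and $W$ finite. The sheaf $G=\ker(F\to I_{Z/H}(-r))\otimes\mathcal O(-c_1)$ is reflexive and $\mu$-semistable, with
$$c_1(G)=-1-c_1,\qquad c_2(G)=c_2-r .$$
It is stable if $c_1=0$ or $H^0(F(1))=0$. One recovers $F$ from
$$0\to F(-1-c_1)\to G\xrightarrow{\ \psi\ } I_{W/H}(r)\to0 .$$
If $W=\emptyset$, then $c_3(G)=c_3+c_2+r(r+c_1)$.

By duality, an unstable plane of order $r$ forces $H^2(F(r-3))\neq0$. So $r\le2$ for $F\in\mathcal R$.

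**(F4) Small $c_2$** ([H], [C1] and the references there). Stable sheaves have $c_2\ge1$, and $c_3\le c_2^2$ if $c_1=-1$. The only $\mu$-semistable rank two reflexive sheaf with $c_1=0$ and $c_2\le0$ is $\mathcal O^2$. The stable sheaves with $c_1=0$, $c_2=1$ are the null correlation bundles, which depend on 5 parameters. The nonempty spaces
$$\mathcal R(-1,1,c_3),\quad \mathcal R(-1,2,c_3),\quad \mathcal R(0,2,c_3),\quad \mathcal R(-1,3,c_3)$$
are irreducible, of dimensions $3,11,13,19$ respectively.

**(F5) Restriction** ([H, §3], [HL, Ch. 3]). A $\mu$-semistable rank two reflexive sheaf restricts to a $\mu$-semistable bundle on a general plane. Such a bundle restricts to $\mathcal O\oplus\mathcal O(c_1)$ on a general line.

**(F6) Hopf's lemma** ([H, §5]). If a bilinear map $U_1\times U_2\to U_3$, with $U_1,U_2\ne0$, has no zero divisors, its image spans a space of dimension at least $\dim U_1+\dim U_2-1$.

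We also use a standard argument of Mumford.

**Lemma 1.** *Let $E$ be a torsion-free sheaf on $\mathbb P^2$ whose restriction to a general line $L$ is $\mathcal O^2$ or $\mathcal O\oplus\mathcal O(-1)$. For $j\ge0$ we have $H^2(E(j))=0$ and $h^1(E(j))\le\max(h^1(E)-j,0)$.*

*Proof.* The restriction sequence and Serre vanishing give the first claim. For $j\ge1$, the map $H^1(E(j-1))\to H^1(E(j))$ is onto. If it is bijective, then $H^0(E(j))\to H^0(E_L(j))$ is onto, and the same follows in all higher degrees. Then $h^1$ is constant from that point on, hence zero. ∎

A $\mu$-semistable normalized rank two bundle $E$ on $\mathbb P^2$ has $c_2(E)\ge -c_1(E)$. If $c_2(E)\le3$, then $h^1(E)\le2$, so Lemma 1 gives
$$h^0(E(2))=12-c_2(E)\quad(c_1(E)=0),\qquad h^0(E(j))=(j+1)^2-c_2(E)\quad(c_1(E)=-1,\ j\ge2).\tag{1}$$
If instead $E$ is unstable of order $s\le j$, its destabilizing sequence gives
$$h^0(E(j))\le h^0(\mathcal O_{\mathbb P^2}(j+s+c_1(E)))+h^0(\mathcal O_{\mathbb P^2}(j-s)),\tag{2}$$
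with equality only if $E$ splits.

## 3. Unstable planes

Let $T(c_1,c_2,r)$ be the set of pairs $(F,H)$ where $F$ is stable with the given $c_1,c_2$ and any $c_3$, and $H$ is unstable of order $r$.

Use the notation of (F3) and put $E=(G_H)^{\vee\vee}$. The map $\psi$ lies in $\operatorname{Hom}(G,\mathcal O_H(r))=H^0(E(r-c_1(G)))$. The group $\operatorname{Aut}G$ acts freely on the maps $\psi$ that occur, because $\ker\psi$ is simple. So a stratum of pairs $(G,H)$ contributes dimension at most
$$\dim\{(G,H)\}+h^0(E(r-c_1(G)))-\dim\operatorname{Aut}G .\tag{3}$$

**Lemma 2.** *We have $\dim T(-1,2,2)\le11$, $\dim T(0,2,1)\le14$ and $\dim T(-1,3,2)\le18$.*

*Proof.* In the first case $G=\mathcal O^2$, and (3) gives $3+12-4=11$.

In the second case $G\in\mathcal R(-1,1,1)$. By (F3) and (F4), its unstable planes have order 1. Hence $h^0(E(2))\le9$, and (3) gives $6+9-1=14$.

In the third case $c_1(G)=0$ and $c_2(G)=1$. If $G$ is stable, it is a bundle without unstable planes, and (3) gives $8+11-1=18$.

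Otherwise there is a sequence $0\to\mathcal O\to G\to I_L\to0$ with $L$ a line. Such $G$ depend on $4+2=6$ parameters and have $\dim\operatorname{Aut}G\ge2$. For general $H$ we have $h^0(E(2))=11$. For every $H\not\supset L$, the bundle $E$ is $\mu$-semistable and $h^0(E(2))\le12$. The planes containing $L$ have order 1, so $h^0(E(2))\le13$. Thus (3) is at most
$$6+\max(3+11,\ 2+12,\ 1+13)-2=18. \qquad∎$$

**Lemma 3.** *We have $\dim T(0,4,r)\le28$ for $r=1,2$. The part of $T(0,3,1)$ with $c_3>0$ has dimension at most $20$.*

*Proof.* Here $G$ is stable with $c_1(G)=-1$. Put $k=c_2(G)$, so that $(k,r)$ is $(3,1)$, $(2,2)$ or $(2,1)$. Put $d=8k-5$ and $N=(r+2)^2$. We claim that the following table covers all cases.

| Type of $(G,H)$ | $\dim\{(G,H)\}\le$ | $h^0(E(r+1))\le$ |
|---|---|---|
| $G_H$ a stable bundle | $d+3$ | $N-2$ |
| other cases with $E$ stable, or nonsplit of order 1 | $d+2$ | $N-1$ |
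| $E=\mathcal O\oplus\mathcal O(-1)$ | $d+1$ | $N$ |
| order 2 | $18$ if $k=3$; $11$ if $k=2$ | $N+2$ |

The last column follows from (1) and (2). The middle column follows from (F4), (F5) and Lemma 2, except in the third row.

For that row, note that a general $G$ in each $\mathcal R(-1,k,c_3)$ has $c_3$ distinct singular points. This condition is open, so by irreducibility one example suffices. It is automatic for $c_3\le1$. For
$$(k,c_3)=(2,2),\ (2,4),\ (3,3),\ (3,5),\ (3,7),\ (3,9)$$
take a general extension $0\to\mathcal O(-1)\to G\to I_C\to0$. Here the smooth curve $C$ is, respectively, two skew lines, a conic, three skew lines, a disjoint line and conic, a twisted cubic, or a plane cubic. The singular points are the simple zeros of a section of $\omega_C(3)$.

Near such a point, $G$ is the cokernel of a map $\mathcal O\to\mathcal O^3$ given by local coordinates. So each singular point on $H$ contributes 1 to the length of $E/G_H$. In the third row this length is $k\ge2$. For general $G$, the plane $H$ therefore lies in one of finitely many pencils. The remaining $G$ contribute at most $(d-1)+2$. This proves the third row.

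An order $s\ge3$ requires $k=3$, hence $r=1$. The extension $E\to\mathcal O_H(1)$ of $\psi$ then kills the subsheaf $\mathcal O_H(s-1)$. It factors through a subsheaf of $\mathcal O_H(-s)$, so it vanishes on a curve. This is impossible because $W$ is finite, and the claim follows.

By (3), each of the first three rows contributes at most $d+N$, which is $28,27,20$ in the three cases. The last row contributes at most $28,28,21$. It remains to lower the final number by one when $c_3(F)>0$.

For $(G,H)\in T(-1,2,2)$ we have $G=\ker\big((q_1,q_2):\mathcal O^2\to\mathcal O_H(2)\big)$, where $Y=V(q_1,q_2)\subset H$ is finite. The Koszul complex of $q_1,q_2$ and the equation of $H$ gives
$$G_H\cong\mathcal O_H(-2)\oplus I_{Y/H}(1).$$
So a general map $G\to\mathcal O_H(1)$ is surjective. Our $\psi$ is not surjective, since otherwise $c_3(G)=c_3(F)+4>4$, contrary to (F4). Thus $\psi$ lies in a proper closed subset, and the bound drops to 20. ∎

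**Proposition 4.** *The following subsets of $\mathcal R$ have dimension less than $\delta$:*

*(a) for $c_1=0$, the sheaves with an unstable plane;*

*(b) for $c_1=-1$, the sheaves with $H^0(F(1))=0$ and $H^0(F_H)\ne0$ for some $H$.*

*Proof.* Part (a) follows from Lemma 3. In (b), $H$ is unstable of order $r\le2$, and $G$ is stable with $c_1(G)=0$.

If $r=1$, then $H^0(F_H)\ne0$ forces $W=\emptyset$. So $c_3(G)>0$ and $E$ surjects onto $\mathcal O_H(1)$, whence $E=\mathcal O_H(1)\oplus\mathcal O_H(-1)$. Thus $(G,H)\in T(0,3,1)$, and (3) is at most $20+7-1=26$.

If $r=2$, then $c_2(G)=2$, and unstable planes of $G$ have order 1. General planes contribute at most $16+10-1=25$. Other planes with $E$ $\mu$-semistable contribute at most $15+12-1=26$. Unstable planes contribute at most $14+13-1=26$, by Lemma 2. ∎

**Lemma 5.** *If $c_1=0$ and $F\in\mathcal R$ has no unstable plane, or if $c_1=-1$ and $F$ is tame, then $F$ has the first of the two spectra listed in (F2).*

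*Proof.* Suppose that $c_1=0$ and $F$ has the second spectrum.

For $z=1,2$ we have $h^1(F(-2))=1$ and $h^1(F(-1))=3$. Some linear form kills $H^1(F(-2))$, so its plane $H$ has $H^0(F_H(-1))\ne0$. For $z=3$ we have $h^2(F(-2))=3$ and $h^2(F(-1))=1$. Some linear form kills $H^2(F(-2))$, so $H^2(F_H(-1))\ne0$. In both cases $H$ is unstable.

If $c_1=-1$ and $F$ is tame, then $V\times H^1(F(-1))\to H^1(F)$ has no zero divisors. Since $h^1(F)=5-z$, (F6) gives $h^1(F(-1))\le\max(2-z,0)$. This excludes the second spectrum. ∎

## 4. Sheaves with $H^0(F(1))\ne0$

A nonzero section of $F(1)$ gives, by Serre's correspondence [H, §4], a sequence
$$0\to\mathcal O(-1)\to F\to I_C(1+c_1)\to0 .\tag{4}$$
Here $C$ is a Cohen–Macaulay curve with $\deg C=5+c_1$ and $\chi(\mathcal O_C)=5-c_1-z$.

Assume that $H^1(F(-2))=0$. This always holds for $c_1=-1$. For $c_1=0$ it holds when $F$ has no unstable plane, by Lemma 5. Then
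$$H^0(\mathcal O_C(c_1-1))=0 .\tag{5}$$
So the extension space $H^0(\omega_C(2-c_1))$ has dimension $5-c_1+z$. A family of curves therefore yields a family of sheaves of dimension at most
$$\dim\{C\}+4-c_1+z .\tag{6}$$

**Proposition 6.** *For $c_1=0$, the sheaves in $\mathcal R$ with $H^0(F(1))\neq0$ and no unstable plane form a set of dimension at most $28$.*

*Proof.* By (6), it suffices to show that $\dim\{C\}\le21$.

A subcurve of degree $d$ in a plane $H$ gives a nonzero map $F\to\mathcal O_H(1-d)$. So $C$ has no planar subcurve of degree at least 2. In particular its lines are pairwise disjoint, and it contains no planar double line.

A multiple line in $C$ with support $L$ thus does not contain the first infinitesimal neighbourhood of $L$. Its Bănică–Forster filtration [NS, §2] has quotients $\mathcal O_L(j\epsilon+d_j)$ with $j,d_j\ge0$. Also $\epsilon\ge0$, because $\epsilon=-1$ gives a planar double line. If $C$ were supported on lines, we would get $\chi(\mathcal O_C)\ge5$, which is false. Nor is $C$ integral, since $\chi(\mathcal O_C)\ge2$.

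Hence $C$ is one of the following:

* a nonplanar integral quartic and a line, with at most $16+4$ parameters;
* a twisted cubic and two lines, with at most $12+8$ parameters;
* a twisted cubic $Y$ and a double line $D$ with support $L$.

In the last case write $I_L/I_D=\mathcal O_L(\epsilon)$, and let $\ell\le2$ be the length of $Y\cap L$. The sheaf $I_{Y\cup L}/I_C$ embeds in $\mathcal O_L(\epsilon)$, and its image contains $I_Y\cdot\mathcal O_L(\epsilon)=\mathcal O_L(\epsilon-\ell)$. So (5) gives $\epsilon\le\ell$.

The line $L$ depends on $4-\ell$ parameters. The double structure is given by a surjection $\mathcal O_L(-1)^2\to\mathcal O_L(\epsilon)$ up to scalar, so it depends on $2\epsilon+3$ parameters. The total is at most $12+(4-\ell)+(2\ell+3)\le21$. ∎

Let $\mathcal D\subset\mathcal R(-1,4,2)$ be the set of sheaves (4) for which $C$ is a double structure on a smooth conic.

**Proposition 7.** *For $c_1=-1$, the sheaves in $\mathcal R$ with $H^0(F(1))\ne0$ that are not in $\mathcal D$ form a set of dimension at most $26$.*

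*Proof.* The curve $C$ has degree 4 and genus $g=z-5$. We use the classification of Nollet and Schlesinger [NS, Theorem 6.2]. A component of the Hilbert scheme of Cohen–Macaulay quartics of this genus either has dimension less than $13-2g$, or has as general member one of the following:

1. a curve containing a plane cubic (dimension $15-2g$);
2. a curve containing a subcurve of degree 3 and genus 0 (two families of dimension $13-2g$, and the thick 4-lines, of dimension $9-3g$);
3. a double structure on a smooth conic (dimension $13-2g$).

By (6), components of dimension less than $13-2g$ contribute at most $27-z\le26$.

If $C'\subset C$ has degree 3, then $I_{C'}/I_C=\mathcal O_L(p_a(C')-g-1)$ for some line $L$. So (5) fails for type 1, and it fails for type 2 when $z\le2$. By semicontinuity it fails on those whole components. Type 2 with $z=3$ contributes at most $17+8=25$.

Type 3 contributes at most $28-z$, which suffices for $z\ge2$. For $z=1$, the members of this component that are not double structures on smooth conics form a set of dimension at most 20. They contribute at most 26. ∎

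## 5. Tame sheaves

Tameness is an open condition, by semicontinuity and the properness of the space of planes. Let $\mathcal R^\circ\subset\mathcal R$ be the tame locus.

**Proposition 8.** *If $\mathcal R^\circ$ is nonempty, it is irreducible and its general member has $\operatorname{Ext}^2(F,F)=0$.*

For $F\in\mathcal R^\circ$ put $M_j=H^1(F(j))$ and $m_j=\dim M_j$. Also put
$$a=m_{-1},\qquad t=m_2,\qquad n=h^2(F(-2)),\qquad b=h^2(F(-1)).$$
Lemma 5 and Riemann–Roch give the following values, where $e=4am_0+4m_0m_1-6am_1$.

| $(c_1,c_3)$ | $(a,m_0,m_1)$ | $n$ | $b$ | $e$ |
|---|---|---|---|---|
| $(0,2)$ | $(3,5,3)$ | 1 | 0 | 66 |
| $(0,4)$ | $(2,4,2)$ | 2 | 0 | 40 |
| $(0,6)$ | $(1,3,1)$ | 3 | 0 | 18 |
| $(-1,2)$ | $(1,4,4)$ | 3 | 0 | 56 |
| $(-1,4)$ | $(0,3,3)$ | 4 | 0 | 36 |
| $(-1,6)$ | $(0,2,2)$ | 5 | 1 | – |

By Beilinson's theorem, in the form given in [EFS, §6], $F(1)$ is the cohomology of a monad
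$$\mathcal O(-1)^n\oplus (M_{-1}\otimes\Omega^2(2))\xrightarrow{\ \alpha\ }\Omega^2(2)^b\oplus (M_0\otimes\Omega^1(1))\xrightarrow{\ \beta\ }M_1\otimes\mathcal O .\tag{7}$$
We have $\operatorname{Hom}(\Omega^i(i),\Omega^j(j))=\Lambda^{i-j}V^*$, and the higher Ext groups between these bundles vanish. Consequently two such monads are isomorphic exactly when their cohomology sheaves are. Also
$$\operatorname{Ext}^2(F,F)=\operatorname{coker}\big((\alpha',\beta')\mapsto\beta\alpha'+\beta'\alpha\big),\qquad M_2=\operatorname{coker}H^0(\beta(1)).\tag{8}$$

Fix the vector spaces in (7). Let $\mathcal P$ be the space of monads whose cohomology is $F(1)$ with $F\in\mathcal R^\circ$. It is open in $\{\beta\alpha=0\}$ and maps onto $\mathcal R^\circ$. We show that $\mathcal P$ is irreducible.

### 5.1. The five cases with $b=0$

The monad consists of the multiplication maps
$$A:V\otimes M_{-1}\to M_0,\qquad B:V\otimes M_0\to M_1,$$
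and an $n$-tuple $\gamma$ of elements of $\ker H^0(\beta(1))$. This kernel has dimension $6m_0-4m_1+t$. The remaining equation is $B\partial_A=0$, where
$$\partial_A:\Lambda^2V\otimes M_{-1}\to V\otimes M_0$$
is the Koszul map. Put $\kappa=\dim\ker\partial_A$ and $Q=\operatorname{coker}\partial_A$. Then $B\in\operatorname{Hom}(Q,M_1)$ and $\dim Q=4m_0-6a+\kappa$.

Counting equations shows that every component of $\mathcal P$ has dimension at least $e+n(6m_0-4m_1)$. Call a set $\Sigma$ of pairs $(A,B)$ with constant $t$ *negligible* if
$$\dim\Sigma+nt<e .$$
The preimage of a negligible set is not dense in any component of $\mathcal P$.

**Lemma 9.** *If $c_1=-1$, then $\kappa=0$. If $c_1=0$, then $\kappa\le1$, and a nonzero $\eta\in\ker\partial_A$ has rank at least 3 as a map $V^*\to V\otimes M_{-1}$.*

*Proof.* For $c_1=-1$, either $a=0$ or tameness makes $A$ an isomorphism. So $\kappa=0$.

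Let $c_1=0$. The terms of the exact Koszul complex $\Lambda^iV\otimes F(1-i)$, $0\le i\le4$, have only $H^1$ and $H^2$. Since $M_{-2}=0$, the hypercohomology spectral sequence gives
$$\ker\partial_A\cong\ker\big(H^2(F(-3))\to V^*\otimes H^2(F(-2))\big).$$
There is no unstable plane, so $H^2(F_H(-2))=0$ for every $H$. Hence $V\times H^2(F(-2))^*\to H^2(F(-3))^*$ has no zero divisors. Since $h^2(F(-2))=z$ and $h^2(F(-3))=z+4$, (F6) gives $\kappa\le1$.

If $\eta$ has rank at most 2, then $\eta=(x\wedge y)\otimes m$ with $xm=ym=0$. Let $L=V(x,y)$. Since $F$ is reflexive, $\operatorname{Ext}^1(\mathcal O_L,F(-1))=0$, so $M_{-1}$ injects into $\operatorname{Ext}^1(I_L,F(-1))$. Since $H^0(F(1))=0$, the Koszul resolution of $I_L$ embeds the latter group in $M_0^2$. The composite is $m\mapsto(xm,ym)$, so $m=0$. ∎

**Lemma 10.** *On $\mathcal P$ we have $t\le1$, and the pairs $(A,B)$ occurring with $t=1$ form a negligible set.*

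*Proof.* Linear forms act on the duals by maps $M_j^*\to M_{j-1}^*$. We need two facts.

(i) *For $0\ne h\in V$, we have $\dim M_1/hM_0\le2$ and $\dim M_2/hM_1\le1$.*

These quotients embed in $H^1(F_H(1))$ and $H^1(F_H(2))$, where $H=V(h)$. If $c_1=0$, semistability gives $h^0(F_H)\le1$, and $\chi(F_H)=-2$. If $c_1=-1$, then $h^0(F_H)=0$ and $\chi(F_H)=-3$. In the latter case $b=0$ excludes planes of order at least 2, so $F_H$ has generic splitting type $(0,-1)$. In both cases Lemma 1 applies, with $h^1(F_H)\le3$.

(ii) *No nonzero $\nu\in M_1^*$ is killed by three independent linear forms.*

Otherwise $\nu\circ\beta$ would vanish at their common zero. In particular $B$ is onto.

For $0\ne\phi\in M_2^*$ put $J_\phi=\{v\in V:v\phi=0\}$. By (8), $V\phi\ne0$. Suppose that $J_\phi\ne0$. It kills $V\phi$, so $\dim V\phi\le2$ by (i) and $\dim J_\phi\le2$ by (ii). Hence $U=V/J_\phi$ has dimension 2. Moreover,
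$$S^2U\to M_0^*,\quad q\mapsto q\phi,\quad\text{is injective.}\tag{9}$$
Indeed, a nonzero binary quadric factors as $xy$. If $xy\phi=0$, then $y\phi\neq0$ is killed by $J_\phi$ and $x$, contrary to (ii).

*Suppose that $m_1\le3$.* Then every $J_\phi$ is nonzero. If $\phi,\phi'$ were independent, (i) would give $J_\phi\cap J_{\phi'}=0$. Then $V=J_\phi+J_{\phi'}$ would kill the nonzero space $V\phi\cap V\phi'$, contrary to (ii). So $t\le1$. If $m_1=1$, then $t=0$ because $\dim V\phi=2$.

When $t=1$, define $f_j:M_j\to(S^{2-j}U)^*$ by $f_j(m)(u)=\phi(um)$, for $j=-1,0,1$. The map $f_1$ is onto, and so is $f_0$ by (9). The data $(U,f_{-1},f_0,f_1)$, up to a common scalar, depend on at most $3+4a+3m_0+2m_1$ parameters. They determine $f_0A$ and $f_1B$. So the pairs $(A,B)$ depend on at most
$$3+4a+3m_0+2m_1+4a(m_0-3)+(m_1-2)\dim Q$$
parameters. For $(a,m_0,m_1)=(3,5,3),(2,4,2),(0,3,3)$, Lemma 9 bounds this by $63,35,30$. These numbers are smaller than $e-n=65,38,32$.

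*Suppose that $(a,m_0,m_1)=(1,4,4)$.* Since $A$ is an isomorphism, $M_1$ and $M_2$ are quotients of $S^2V$ and $S^3V$. If $J_\phi\neq0$, then (9) embeds $S^2U$ in the two-dimensional space $(M_0/J_\phi M_{-1})^*$, which is impossible.

So each nonzero $\phi$ gives an isomorphism $V\to M_1^*$. A pencil of square matrices has a singular member, so $t\le1$. If $t=1$, the subspace $M_1^*=V\phi\subset(S^2V)^*$ is determined by $[\phi]\in\mathbb P^{19}$. The pairs $(A,B)$ then depend on at most $16+19+16=51$ parameters, and $51<e-n=53$. ∎

*Irreducibility.* By Lemma 10 we may restrict to $t=0$. The equation $\partial_A\eta=0$ says that $A$ vanishes on the image of $\eta:V^*\to V\otimes M_{-1}$.

Let $c_1=0$, so that $m_0=a+2$ and $m_1=a$. An element $\eta$ of rank 3 lies in $\Lambda^2V'\otimes M_{-1}$ for some hyperplane $V'\subset V$. So the maps $A$ with $\kappa=1$ have codimension at least
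$$3m_0-(3a+2)=4\quad\text{if $\eta$ has rank 3},\qquad 4m_0-(6a-1)=9-2a\quad\text{if $\eta$ has rank 4}.$$
The corresponding pairs $(A,B)$ form a set of dimension at most $e+a-\operatorname{codim}$. This is negligible unless $a=3$ and $\eta$ has rank 4. When $a=3$, the value $\kappa=0$ does not occur, since $B$ is onto and $\dim Q=2+\kappa$.

Thus the following subset $\mathcal P_0$ is dense in $\mathcal P$. For $a\le2$ it is defined by $t=\kappa=0$. For $a=3$ it is defined by $t=0$, $\kappa=1$ and $\operatorname{rank}\eta=4$.

In each case $A$ ranges over an irreducible set. For $a=3$, this holds because the pairs $([\eta],A)$ with $\operatorname{rank}\eta=4$ and $\partial_A\eta=0$ form a vector bundle over an open subset of $\mathbb P^{17}$. Then $B$ and $\gamma$ range successively over open subsets of vector bundles. So $\mathcal P_0$ and $\mathcal P$ are irreducible.

*Unobstructedness.* We check that the first map in (8) is onto at points of $\mathcal P_0$. Since $t=0$, varying $\gamma$ covers the summand $\operatorname{Hom}(\mathcal O(-1)^n,M_1\otimes\mathcal O)$. Modulo this summand, varying $B$ leaves the cokernel $\operatorname{Hom}(\ker\partial_A,M_1)$.

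This cokernel is zero for $a\le2$. For $a=3$, the element $\partial_{A'}\eta\in V\otimes M_0$ is arbitrary as $A'$ varies, because $\eta$ has rank 4. Since $B$ is onto, varying $A$ covers the cokernel.

### 5.2. The case $(c_1,c_3)=(-1,6)$

Here $\beta:\Omega^2(2)\oplus\Omega^1(1)^2\to\mathcal O^2$ consists of a column $(w_1,w_2)$ with entries in $\Lambda^2V^*$ and a $2\times2$ matrix $B=(b_{ij})$ with entries in $V^*$. We have $B\ne0$, since a surjection $\Omega^2(2)\to\mathcal O^2$ would have invertible kernel and would split.

By (8), $M_2^*$ is the space of maps $\phi=(\phi_1,\phi_2):\mathbb C^2\to V^*$ satisfying
$$\phi_1\wedge w_1+\phi_2\wedge w_2=0,\qquad \phi_1\wedge b_{1j}+\phi_2\wedge b_{2j}=0\quad(j=1,2).\tag{10}$$
If $\phi$ had rank one, a nonzero combination of the rows of $\beta$ would vanish at a point. So every nonzero $\phi$ has rank two. By (10), its image contains every entry of $B$. Fix a nonzero entry $p$.

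Suppose that $M_2^*$ contains a pencil. Modulo $p$, this is a pencil of rank one maps, so it has a common kernel or a common image. If $m$ spans a common kernel, then $\phi(m)\in\mathbb Cp$ for every member, so some nonzero member kills $m$. If there is a common image, we have a pencil of $2\times2$ matrices, which has a singular member. Both are impossible, so $t\le1$.

For $\phi$ of rank two, (10) imposes $4+5+5=14$ linear conditions on $\beta$. Since $[\phi]\in\mathbb P^7$, the locus $t=1$ has codimension at least 7 in the 28-dimensional space of all $\beta$.

Given $\beta$, the map $\alpha$ lies in a vector space of dimension $5(8+t)$. So the part of $\mathcal P$ with $t=1$ has dimension at most $21+45=66$. Every component of $\mathcal P$ has dimension at least $28+40=68$. The part with $t=0$ is therefore dense. It is open in a vector bundle, and $\operatorname{Ext}^2(F,F)=0$ there by (8). This proves Proposition 8. ∎

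## 6. The double conic family

Let $Y=V(h,q)\cong\mathbb P^1$ be a smooth conic. Write $\langle d\rangle$ for the line bundle of degree $d$ on $Y$, so that $\mathcal O_Y(1)=\langle2\rangle$. A double structure $C$ on $Y$ with $\chi(\mathcal O_C)=5$ is given by coprime binary forms $f_5,f_7$ of degrees 5 and 7, up to a common scalar:
$$0\to I_C/I_Y^2=\langle-9\rangle\xrightarrow{(f_7,-f_5)}I_Y/I_Y^2=\langle-2\rangle\oplus\langle-4\rangle\xrightarrow{(f_5,f_7)}I_Y/I_C=\langle3\rangle\to0 .\tag{11}$$
There is also an exact sequence
$$0\to\langle4\rangle\to\omega_C(3)\to\langle1\rangle\to0 .$$
A class $\xi\in H^0(\omega_C(3))$ defines a reflexive sheaf (4) exactly when its image $\lambda\in H^0\langle1\rangle$ is nonzero. Every $\lambda$ occurs. Since $C$ is not planar, $h^0(F(1))=1$, so $F$ determines $(C,[\xi])$.

Let $p\in Y$ be the zero of $\lambda$. The pointed conics $(Y,p)$ form a rational variety of dimension 9. Identify $\langle3\rangle$ with $\mathcal O_Y(3p)$. Then $C$ and $[\xi]$ range over open subsets of successive projectivized vector bundles, with fibres $\mathbb P^{13}$ and $\mathbb P^5$. Hence **$\mathcal D$ is irreducible and rational of dimension 27.**

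**Proposition 11.** *For $F\in\mathcal D$ we have $\operatorname{ext}^2(I_C,F)=5$. Moreover $\operatorname{ext}^2(F,F)$ is $1$ if $\lambda$ divides $f_5$, and $0$ otherwise.*

*Proof.* We first show that every map $\sigma:I_C\to\mathcal O_C(-4)$ has the form
$$I_C\to\langle-9\rangle\xrightarrow{\ u\ }\langle-5\rangle=(I_Y/I_C)(-4)\subset\mathcal O_C(-4)\tag{12}$$
for a binary quartic $u$.

The sheaf $I_C/I_YI_C$ is an extension of $\langle-9\rangle$ by $I_Y^2/I_YI_C=\langle6\rangle$. So every map from $I_C$ to $\langle d\rangle$ with $d<6$ factors through $\langle-9\rangle$. In particular, the reduction $I_C\to\mathcal O_Y(-4)=\langle-8\rangle$ of $\sigma$ is given by a linear form $w$. It suffices to show that $w=0$.

On $I_Y^2$, the map $\sigma$ induces a map
$$I_Y^2/I_Y^3=\langle-4\rangle\oplus\langle-6\rangle\oplus\langle-8\rangle\xrightarrow{(0,\theta_1,\theta_2)}\langle-5\rangle .$$
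The summands correspond to $h^2,hq,q^2$, and the first entry vanishes for degree reasons. Apply the identity $\sigma(xv)=x\sigma(v)$ locally, with $x=h,q$ and $v\equiv f_7h-f_5q \pmod{I_Y^2}$. This gives
$$-f_5\theta_1=f_5w,\qquad f_7\theta_1-f_5\theta_2=f_7w .$$
Hence $2f_7w=-f_5\theta_2$. Since $f_5$ and $f_7$ are coprime, $w=0$. This proves (12).

We have $\operatorname{Hom}(F,\mathcal O(-4))=0$, $\operatorname{Ext}^1(F,\mathcal O(-4))=H^2(F)^*=0$ and $H^0(\mathcal O_C(-3))=0$. Therefore
$$\operatorname{Ext}^2(I_C,F)^*=\operatorname{Ext}^1(F,I_C(-4))=\operatorname{Hom}(F,\mathcal O_C(-4))=\operatorname{Hom}(I_C,\mathcal O_C(-4))=H^0\langle4\rangle .$$
This proves the first claim.

Since $H^2(F(1))=0$, sequence (4) gives an exact sequence
$$\operatorname{Ext}^1(F,F)\to H^1(F(1))\to\operatorname{Ext}^2(I_C,F)\to\operatorname{Ext}^2(F,F)\to0 .\tag{13}$$
The middle map is composition with $\xi$. Its transpose sends $u$ to the functional
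$$H^1(F(1))=H^1(I_C(1))\xrightarrow{\ \sigma\ }H^1(\mathcal O_C(-3))\xrightarrow{\ \xi\ }H^1(\omega_C)\to\mathbb C .$$
By (12), this is the composite
$$H^1(I_C(1))\to H^1\langle-7\rangle\xrightarrow{\ u\lambda\ }H^1\langle-2\rangle=\mathbb C .$$

Since $H^1(I_Y(1))=0$, the group $H^1(I_C(1))$ is a quotient of $H^0((I_Y/I_C)(1))$. By (11), its image in $H^1\langle-7\rangle$ is therefore the kernel of $f_5:H^1\langle-7\rangle\to H^1\langle-2\rangle$. Duality on $\mathbb P^1$ now gives
$$\operatorname{Ext}^2(F,F)^*\cong\{u\in H^0\langle4\rangle:\ u\lambda\in\mathbb Cf_5\}.\qquad∎$$

## 7. Rationality of the tame locus

**Proposition 12.** *If $\mathcal R^\circ$ is nonempty, it is rational.*

*Proof.* We use the no-name lemma (see [D]): an equivariant vector bundle on a variety with generically free $\mathrm{PGL}_m$-action has a basis of invariant rational sections.

Let $\mathcal E$ be a $\mathrm{GL}_m$-equivariant bundle on such a variety, with scalars acting with weight one and with rank $mj$. Applying the lemma to $\mathcal Hom(\mathbb C^m,\mathcal E)$ shows that
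$$\mathcal E\cong(\mathbb C^m)^{j}\quad\text{equivariantly over a dense open set.}\tag{14}$$

First let $b=0$. By §5.1, a general $F$ is equivalent to the isomorphism class of a triple $(A,B,\Gamma)$. Here $\Gamma$ is a general $n$-dimensional subspace of
$$\mathcal N=\ker H^0(\beta(1))\big/\big(M_{-1}\otimes H^0(\Omega^2(3))\big),\qquad \dim \mathcal N=6m_0-4m_1-4a .$$

In three cases these classes are birationally parametrized by a tower of Grassmannians of vector bundles, which is rational.

* **$(0,6)$.** Choose $\ker A\in\mathbb P^3$, a rank one quotient of the 6-dimensional space $Q$, and $\Gamma\in G(3,10)$.
* **$(-1,2)$.** Choose $\ker(S^2V\to M_1)\in G(6,10)$ and $\Gamma\in G(3,4)$.
* **$(0,2)$.** The element $\eta$, unique up to scalar, presents $M_{-1}$ as a quotient of $\Lambda^2V^*$, giving a point of $G(3,6)$. Choose $\ker A/\operatorname{im}\eta\in G(3,8)$. Then $M_1=Q$, and $\Gamma\in\mathbb P^5$.

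**$(0,4)$.** Fix $M_{-1}=\mathbb C^2$. We must choose $\ker A\in G(4,8)$, then $\ker(Q\to M_1)\in G(2,4)$, then $\Gamma\in G(2,8)$, all modulo $\mathrm{PGL}_2$.

The Grassmannian $G(2i,(\mathbb C^2)^j)$ has an invariant chart $\mathrm{Mat}_2^{i(j-i)}$ on which the action is by conjugation. So, by (14), our quotient is birational to $\mathrm{Mat}_2^{8}/\mathrm{PGL}_2$. The quotient $\mathrm{Mat}_2^2/\mathrm{PGL}_2$ is classically birational to $\mathbb A^5$, and the no-name lemma gives rationality.

**$(-1,4)$.** Here $B$ consists of four $3\times3$ matrices. Normalizing the first to the identity leaves $\mathrm{Mat}_3^3$ with the conjugation action. By (14), $\Gamma\in G(4,(\mathbb C^3)^2)$.

A point of this Grassmannian is a pair of $2\times3$ matrices modulo $\mathrm{GL}_2$. By Kronecker's normal form, $\mathrm{PGL}_3$ has a dense orbit on it with trivial stabilizer. So the quotient is birational to $\mathrm{Mat}_3^3=\mathbb A^{27}$.

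**$(-1,6)$.** Use §5.2 and normalize $B$ in the same way, to a point of $\mathrm{Mat}_2^3$. Automorphisms of the middle term of the monad change $(w_1,w_2)$ by scalars and by the image of the map $V^*\otimes M_0\to\Lambda^2V^*\otimes M_1$ induced by $B$. This map is injective when the four entries of $B$ are independent. Its cokernel then has rank 4 and weight one.

By (14), the class of $(w_1,w_2)$ is a point of $\mathbb P(\mathrm{Mat}_2)$. Here $\mathrm{PGL}_2$ acts by left multiplication, with a dense free orbit. So general maps $\beta$ have only scalar automorphisms, and their isomorphism classes form a family over an open subset of $\mathrm{Mat}_2^3$. The choice of $\alpha$ is a point in the Grassmann bundle $G(5,\ker H^0(\beta(1)))$ over this rational base. ∎

## 8. Proofs of the Theorem and the Corollary

**Existence.** If $(c_1,c_3)\ne(-1,2)$, take a general extension (4), with $C$ a disjoint union of $5-c_1-z$ smooth rational curves of total degree $5+c_1$. This gives a point of $\mathcal R$.

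For $(-1,2)$, follow [JM, §10] and take a general extension $0\to\mathcal O(-2)\to F\to I_C(1)\to0$, with $C$ a disjoint union of two twisted cubics. No quadric contains $C$, so $H^0(F(1))=0$. Hence $F\notin\overline{\mathcal D}$.

**Components.** By Propositions 4, 6 and 7, the non-tame sheaves outside $\mathcal D$ form a set of dimension less than $\delta$. By (F1), this set is not dense in any component. The examples above then show that $\mathcal R^\circ\ne\emptyset$ in all six cases.

By Proposition 8, $\overline{\mathcal R^\circ}$ is a generically smooth component of dimension $\delta$. It is the only component unless $(c_1,c_3)=(-1,2)$. In that case there is exactly one more, namely $\overline{\mathcal D}$. It has dimension 27 and is generically smooth by Proposition 11. All components are rational, by §6 and Proposition 12.

**Scheme structure.** Since $\mathcal R$ has pure dimension $\delta$, (F1) shows that it is a local complete intersection. It is therefore Cohen–Macaulay. Being generically reduced, it is reduced.

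**The intersection.** Let $F\in\mathcal D$ with $\lambda\mid f_5$. Such sheaves form a divisor in $\mathcal D$. Suppose that $F\notin\overline{\mathcal R^\circ}$.

Then the reduced scheme $\mathcal R$ coincides with $\overline{\mathcal D}$ near $F$, and $h^0(F'(1))=1$ for all nearby $F'$. Apply Grauert's theorem to an étale-local universal family. It shows that the section of $F(1)$ extends to every first-order deformation, so the first map in (13) is zero.

Since $\chi(F(1))=-4$, we have $h^1(F(1))=5=\operatorname{ext}^2(I_C,F)$. So (13) gives $\operatorname{Ext}^2(F,F)=0$, contrary to Proposition 11. Thus both components contain this 26-dimensional divisor, and the Theorem is proved. ∎

**Proof of the Corollary.** By [JM, Theorems 1 and 2], $\mathcal R(c_1,4,8)$ is irreducible and generically smooth of dimension $\delta$. As above, it is a local complete intersection and hence reduced.

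The same theorems show that $\mathcal R(0,4,10)$, $\mathcal R(-1,4,10)$ and $\mathcal R(-1,4,12)$ are integral, and that $\mathcal R(0,4,12)$ has two components. The only nonempty spaces with larger $c_3$ are $\mathcal R(0,4,14)$ and $\mathcal R(-1,4,16)$. These are smooth and irreducible by [C3, Theorem 5] and [H, Theorem 9.2]. The Theorem covers $c_3=2,4,6$. ∎
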